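\documentclass[prl,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Sharp Bounds on the Density Anomaly of Liquids in Disordered Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive optimal bounds on the density anomaly of a liquid in a heterogeneous matrix. They hold for every finite-range pair potential with a hard core, provided that the matrix potential varies slowly or is constant inside isolated pockets. We prove that a matrix is unable to create or strengthen an anomaly if and only if the distribution function of its potential is log-concave. As a result, the anomaly weakens monotonically in Gaussian matrices and in random matrices of nanoparticles with a convex repulsion. We also find a function of the equation of state that no matrix can change. It bounds the anomaly from below and, for liquids that are normal at high pressure, decides whether disorder can erase it. Both erasable and protected anomalies occur.
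\end{abstract}

\maketitle

Water expands when cooled below its temperature of maximum density (TMD), and experiments on phosphorus and supercooled water point to a liquid-liquid phase transition (LLPT) \cite{exp}. In porous solids the observed behavior depends on the host. A temperature of minimum density (TminD) has been reported for water in the silica MCM-41, but not in the carbon CMK \cite{pores}. Strekalova \emph{et al.} \cite{S12} simulated two core-softened liquids among fixed nanoparticles (NPs) arranged on a cubic lattice (CUBE), on a distorted lattice (DIST), or at random (RND). They found that disorder lowers the liquid-liquid critical point (LLCP), brings the spinodals together, and weakens or removes the density anomaly. They traced these effects to heterogeneity among the pockets of the matrix. Later lattice simulations show a similar trend \cite{Furlan}. This evidence concerns particular potentials, while the general theory of quenched disorder \cite{RF} addresses phase transitions rather than thermal expansion. In this Letter we determine, for a general liquid, which heterogeneous matrices are guaranteed not to strengthen the anomaly, and which anomalies can be removed completely.

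We consider particles in $d$ dimensions whose pair potential $\phi(r)$ is infinite for $r<a$, bounded for $a\le r\le c$, and zero for $r>c$. The Jagla ramp \cite{Jagla} is an example. Our \emph{reference system} is this liquid, either in bulk or inside a hard skeleton that is periodic or statistically periodic, such as the CUBE and DIST matrices of Ref.~\cite{S12}. We set $k_B=1$ and $\beta=1/T$. Let $p(x,T)$ be minus the grand potential per unit volume at chemical potential $x$, averaged over the skeleton. This function is convex. The density, entropy density and entropy per particle are
\[
\rho=\partial_xp,\qquad s=\partial_Tp,\qquad S=s/\rho .
\]
We omit the kinetic term, which only shifts $x$ and $S$ by functions of $T$.

We call $x$ \emph{regular} if $p$ is differentiable at $(x,T)$, and we evaluate $S$ only at regular points. The integral of $p$ over any interval of $x$ is convex in $T$. Hence almost every $x$ is regular, except at countably many temperatures, which we exclude. The hard core gives $0<\rho\le\rho_{\max}$ and bounds the energy density $e$ by a multiple of $\rho$. The Mayer series \cite{Ruelle} and the identity $Ts=e+p-x\rho$ then give
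\begin{equation}
|S|\le C(1+|x|)\ \text{ for all }x,\qquad
\rho\sim C'e^{\beta x},\quad \partial_xS\to-\beta\ \text{ as }x\to-\infty .
\label{tails}
\end{equation}

Since $(\partial S/\partial p)_T=-\alpha_P/\rho$, the thermal expansion coefficient $\alpha_P$ is negative exactly where compression raises $S$. We therefore measure the anomaly of an isotherm by the largest entropy that a particle can gain under compression,
\begin{equation}
A(T)=\sup_{x_1\le x_2}\,[S(x_2)-S(x_1)] .
\label{A}
\end{equation}
An isotherm is normal if and only if $A=0$. An LLPT whose denser phase has the larger entropy per particle also contributes to $A$.

We describe the heterogeneity of the matrix by a quenched potential $V\in(-\infty,\infty]$ that depends neither on $T$ nor on the skeleton. We assume $0<\E e^{-\theta V}<\infty$ for all $\theta>0$, where $\E$ is the average over the matrix. Two geometries are covered.

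(a) The skeleton divides space into noninteracting pockets of any size, each with its own value of $V$.

(b) The potential is $V(\mathbf r/\ell)$ and $\ell\to\infty$ after the thermodynamic limit. Here $V$ is a stationary field, almost surely continuous at the origin, whose negative part has a finite mean supremum on the unit cube.

Denoting confined quantities by a bar, we have in both cases
\begin{equation}
\bar p(\mu,T)=\E\,p(\mu-V,T),\qquad
\bar\rho=\E\,\rho(\mu-V),\qquad \bar s=\E\,s(\mu-V).
\label{eos}
\end{equation}
This is the classical integral for heterogeneous adsorbents \cite{Sips}. In case (a) it holds because the partition function factorizes. In case (b) it is the local density limit \cite{LDA}, which has a short proof in our setting. Tile space with cubes of side $L$. Deleting the interactions between cubes bounds the logarithm of the partition function from above, with an error $O(L^{d-1})$ per cube. Emptying corridors of width $c$ bounds it from below. As $\ell\to\infty$ the potential becomes constant in each cube, and as $L\to\infty$ both bounds tend to $\E\,p(\mu-V,T)$ by dominated convergence. Derivatives of convex functions converge at regular points, so $\bar S(\mu)$ is also the limit of the entropy per particle at finite $\ell$.

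If $\mu$ is regular for $\bar p$, then $\mu-V$ is almost surely regular for $p$ (or equal to $-\infty$), because the jumps in the derivatives of convex functions cannot cancel. Thus
\begin{equation}
\bar S(\mu)=\int S\,dw_\mu,\qquad
w_\mu(dx)=\frac{\rho(x)\,\mathrm{Prob}(\mu-V\in dx)}{\bar\rho(\mu)},
\label{w}
\end{equation}
where $w_\mu$ is the distribution of the local chemical potential felt by a particle. For a smooth equation of state,
\[
\partial_\mu\bar S=\int \partial_xS\,dw_\mu+\Cov_{w_\mu}(S,\partial_x\ln\rho).
\]
The covariance describes the redistribution of particles among pockets, and it can have either sign. No such term arises if one averages pressures over pocket densities with fixed weights, as in Eq.~(1) of Ref.~\cite{S12}. Our first result identifies the matrices in which this term can never produce an anomaly. Let $G(v)=\mathrm{Prob}(V\le v)$.

\medskip\noindent\textbf{Theorem 1.} \emph{If $G$ is log-concave, then $\bar A(T)\le A(T)$ for every reference system. If $G$ is not log-concave, there are three-dimensional reference systems and temperatures for which $A(T)=0$ while $\bar A(T)$ is arbitrarily large.}
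\medskip

To prove the first statement we show that $w_\mu$ moves to larger $x$ as $\mu$ increases. The argument adapts a standard one for hazard rate orders \cite{orders}. Log-concavity of $G$ is equivalent to the condition that
\begin{equation}
G(v-t)/G(v)\ \text{ is nondecreasing in $v$ on }\{G>0\},\text{ for every }t>0 .
\label{ratio}
\end{equation}
Fix $y$ and write $\rho(x)=\int_{u\le x}d\rho(u)$, where $d\rho\ge0$. The unnormalized weights of $\{x\ge y\}$ and $\{x<y\}$ in Eq.~(\ref{w}) are
\[
N_+=\int G\big(\mu-\max(u,y)\big)\,d\rho(u),\qquad
N_-=\int_{u<y}\big[G(\mu-u)-G(\mu-y)\big]\,d\rho(u).
\]
As long as $G(\mu-y)=0$ we have $N_+=0$. For larger $\mu$, Eq.~(\ref{ratio}) shows that $N_+/G(\mu-y)$ is nondecreasing and $N_-/G(\mu-y)$ is nonincreasing. Hence $w_\mu(x\ge y)$ is nondecreasing in $\mu$ for every $y$. For $\mu_1\le\mu_2$, equal quantiles of $w_{\mu_1}$ and $w_{\mu_2}$ therefore define random variables $X_1\le X_2$ with these two distributions. Then $\bar S(\mu_2)-\bar S(\mu_1)$ is the mean of $S(X_2)-S(X_1)$, which is at most $A$.

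For the converse, suppose that Eq.~(\ref{ratio}) fails for $t=2\epsilon$ at two points $\mu_1<\mu_2$. By right continuity we may assume that $G$ is continuous at $\mu_i$ and at $\mu_i-2\epsilon$. Take a periodic array of isolated pockets, each offering a ball of unit volume and diameter $D$ to the particle centers. Let the particles have a square shoulder of height $\epsilon$ and range $c\ge D$. If $a$ is slightly smaller than $D$, a pocket holds at most two particles, and the configurational volume of a pair tends continuously to zero as $a\uparrow D$. At a given low $T$, we choose $a$ so that this volume equals $e^{-\beta\epsilon}$. The partition function of a pocket at that temperature is
\[
\Xi=1+z+kz^2,\qquad z=e^{\beta x},\quad k=e^{-2\beta\epsilon}.
\]
Let $n=(z+2kz^2)/\Xi$ be the mean occupancy and $q=kz^2/\Xi$ the probability of double occupancy. The entropy of a pocket is $nS=\ln\Xi-\beta xn+\beta\epsilon q$, and differentiation gives
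\begin{equation}
z(1+2kz)^2\,T\partial_xS=\beta\epsilon kz^2-(1+4kz+kz^2)\ln\Xi .
\end{equation}
The right side is negative. For $z\ge e^{\beta\epsilon}$ this follows from $\ln\Xi\ge\beta\epsilon$. For smaller $z$ it follows from $\ln(1+z)\ge\beta\epsilon kz^2$, which holds because $z^{-2}\ln(1+z)$ decreases. Thus $A=0$.

The entropy of a pocket also equals $-\beta\epsilon q$ plus the mixing entropy of its three occupancies, which is at most $\ln3$. As $T\to0$, the first particle enters at $x=0$ and the second at $x=2\epsilon$. Equation~(\ref{eos}) then gives
\[
T\bar S(\mu_i)\to-\epsilon\,\frac{R_i}{1+R_i},\qquad R_i=\frac{G(\mu_i-2\epsilon)}{G(\mu_i)} .
\]
By assumption $R_1>R_2$, so $\bar S(\mu_2)-\bar S(\mu_1)\to\infty$. This proves Theorem~1. In particular, a matrix with just two finite values of $V$ can make a normal fluid anomalous.

The proof of the bound uses only Eq.~(\ref{eos}) and convexity, so it can be applied again to a liquid that is already confined. Adding an independent potential with log-concave $G$ to any matrix therefore cannot increase $\bar A$. This has two consequences.

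\medskip\noindent\textbf{Corollary.} \emph{For every reference system and temperature, $\bar A$ is a nonincreasing function of (i) the variance $\sigma^2$ of a Gaussian matrix potential, and (ii) the concentration of Poisson-distributed NPs whose potential $u(r/\ell)$ is repulsive, convex and integrable at large $r$, with or without a hard core.}
\medskip

Raising $\sigma^2$ adds an independent Gaussian, whose distribution function is log-concave. This gives (i). Raising the concentration adds an independent Poisson matrix, so for (ii) we must show that such a matrix has log-concave $G$ (compare Ref.~\cite{Badia}). Because $u$ is convex and nonincreasing, the radius of the ball $\{u>v\}$ is convex in $v$, and so is its volume $W(v)$. One NP placed uniformly in a large ball $B$ produces at the center a potential with distribution function $\max(0,1-W(v)/|B|)$ for $v\ge0$. This function is log-concave. Independent sums preserve the property \cite{orders}. Indeed, the ratio (\ref{ratio}) for $V_1+V_2$ is the average of the nondecreasing function $G_1(x-t)/G_1(x)$ over the measure (\ref{w}) built with $\rho=G_1$ and $V=V_2$, and that measure moves to the right with $\mu$. Log-concavity also survives convergence in distribution, and letting $|B|\to\infty$ at fixed concentration proves (ii).

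In both families the set of anomalous temperatures can only shrink. Its upper edge, the highest TMD, cannot rise, and its lower edge cannot fall. Once the anomaly has left an isotherm, more disorder never brings it back.

The Corollary also orders the three arrangements of Ref.~\cite{S12} when the NPs are soft and overlapping. In units of $\ell$, place NPs with a smooth, rapidly decaying potential $h^{d/2}u\ge0$ on a cubic lattice of spacing $h$. Displace each coordinate by an independent Gaussian of standard deviation $\delta$. As $h\to0$, the mean potential becomes uniform and can be absorbed in $\mu$. By the central limit theorem, the remainder becomes Gaussian with variance
\begin{equation}
\sigma^2(\delta)=\int\frac{d^dk}{(2\pi)^d}\,|\hat u(k)|^2\big(1-e^{-k^2\delta^2}\big).
\end{equation}
This increases from zero for the perfect lattice to $\int u^2$, the value for Poisson-distributed NPs. In this limit the anomaly of every liquid weakens monotonically from CUBE through DIST to RND.

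We next ask how far the weakening can go. For $0<\theta<\beta$ define
\begin{equation}
\Sigma(\theta)=\frac{\int s(x)\,e^{-\theta x}\,dx}{\int\rho(x)\,e^{-\theta x}\,dx},
\qquad
A_*(T)=\sup_{\theta_2\le\theta_1}\,[\Sigma(\theta_2)-\Sigma(\theta_1)] .
\label{Sigma}
\end{equation}
The integrals converge by Eq.~(\ref{tails}), and they involve only the reference system.

\medskip\noindent\textbf{Theorem 2.} \emph{For every matrix, log-concave or not, $\bar\Sigma(\theta)=\Sigma(\theta)$ and $\bar A(T)\ge A_*(T)$.}
\medskip

By Eq.~(\ref{eos}), the matrix multiplies both integrals in Eq.~(\ref{Sigma}) by the same factor $\E e^{-\theta V}$, so $\bar\Sigma=\Sigma$. Consequently $\Sigma(\theta)$ is the average of $\bar S(\mu)$ with weight $\bar\rho(\mu)e^{-\theta\mu}$. Lowering $\theta$ multiplies this weight by an increasing function of $\mu$, which moves all its quantiles to the right. Pairing equal quantiles as before gives $\Sigma(\theta_2)-\Sigma(\theta_1)\le\bar A$, and Theorem~2 follows.

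This lower bound is optimal. To show it we assume that the reference liquid behaves normally under extreme compression:

(H) $S(x)$ is nonincreasing for large $x$ and tends to $-\infty$.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (H). In a centered Gaussian matrix, $\bar A$ decreases to $A_*$ as $\sigma\to\infty$. For large $\sigma$, every state with $\partial_\mu\bar S>0$ has $\bar\rho\le Ce^{-\kappa\sigma^2}$, with $\kappa>0$. Moreover, the following are equivalent: (i) some matrix has $\bar A=0$; (ii) every Gaussian matrix with large enough $\sigma$ has $\bar A=0$; (iii) $\Sigma'(\theta)>0$ for all $0<\theta<\beta$.}
\medskip

For the proof, set $\theta=-\mu/\sigma^2$. Then
\begin{equation}
w_\mu(dx)\propto\rho(x)\,e^{-\theta x-x^2/2\sigma^2}dx,\qquad
\sigma^2\partial_\mu\bar S=\Cov_{w_\mu}(S,x).
\label{tilt}
\end{equation}
By Eq.~(\ref{tails}) and (H), $S$ is locally bounded, is nonincreasing in both tails, and tends to $\pm\infty$ as $x\to\mp\infty$. Hence there is a $K$ such that, whenever $|m|\ge K$,
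\[
[S(x)-S(m)]\,(x-m)\le0\quad\text{for all regular }x .
\]
(If $m$ is not regular, $S(m)$ denotes a one-sided limit.) Taking for $m$ the mean $m_\sigma(\theta)$ of $w_\mu$, we see that the covariance in Eq.~(\ref{tilt}) is negative whenever $|m_\sigma(\theta)|\ge K$.

The mean decreases with $\theta$. For $0<\theta<\beta$ it converges, as $\sigma\to\infty$, to the mean $m_\infty(\theta)$ of the weight $\rho e^{-\theta x}$. By Eq.~(\ref{tails}), $m_\infty\to+\infty$ as $\theta\downarrow0$, and $m_\infty\to-\infty$ as $\theta\uparrow\beta$. Choose $0<\theta_-<\theta_+<\beta$ with $m_\infty(\theta_-)>K$ and $m_\infty(\theta_+)<-K$. For all large $\sigma$ it follows that $\partial_\mu\bar S<0$ unless $\theta\in J=[\theta_-,\theta_+]$, so the supremum defining $\bar A$ may be restricted to $J$. On $J$, dominated convergence gives
\begin{equation}
\bar S\to\Sigma(\theta),\qquad \sigma^2\partial_\mu\bar S\to-\Sigma'(\theta)
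\label{conv}
\end{equation}
uniformly. Thus $\limsup\bar A\le A_*$. Together with Theorem~2 and the Corollary, this shows that $\bar A$ decreases to $A_*$. An anomalous state has $\mu\le-\theta_-\sigma^2$, and $\rho(x)\le Ce^{\theta_-x}$ for all $x$, so its density obeys
\[
\bar\rho\le Ce^{\theta_-\mu+\theta_-^2\sigma^2/2}\le Ce^{-\theta_-^2\sigma^2/2}.
\]

If (iii) holds, Eq.~(\ref{conv}) makes $\partial_\mu\bar S$ negative on $J$ as well, which gives (ii). Clearly (ii) implies (i). If (i) holds, $\bar S$ is nonincreasing. It is not constant, because $\bar\Sigma=\Sigma\to\infty$ as $\theta\uparrow\beta$. Its covariance with $\mu$ under the weight $\bar\rho e^{-\theta\mu}$ is therefore strictly negative, and this covariance equals $-\Sigma'(\theta)$. This gives (iii) and completes the proof.

Strong Gaussian disorder thus removes the anomaly above any fixed density, for every liquid obeying (H). Whether the anomaly disappears from the whole isotherm is decided by $\Sigma$. We call it \emph{erasable} if (iii) holds and \emph{protected} otherwise.

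Both cases occur in a single model, a one-dimensional water-like fluid of the type introduced in Ref.~\cite{Cho}. Take rods of length $a=1$ with $\phi=-\epsilon$ for $b\le r\le b+\eta$ and $\phi=0$ elsewhere, where $1<b<b+\eta<2$. Only nearest neighbors interact, so \cite{Takahashi}
\begin{equation}
e^{-\beta x}=\int_1^\infty e^{-\beta(\phi+pr)}dr,\qquad
TS=\langle\phi+pr\rangle-x,\qquad
\partial_pS=-\beta^2\Cov(r,\phi+pr),
\end{equation}
where the averages use the integrand as weight. Both as $p\to0$ and as $p\to\infty$ we have $\partial_pS\sim-1/p$, locally uniformly in $T$. Hence (H) holds.

To obtain a protected anomaly, take $\eta=e^{-\beta\epsilon/2}$ and let $T\to0$. Then $x\to\min(p,\,bp-\epsilon/2)$, and the two branches cross at $p_0=\epsilon/[2(b-1)]$. We find $TS\to-\epsilon/2$ for $p<p_0$ and $TS\to0$ for $p>p_0$. Since $\rho\,dx=dp$, $\Sigma$ is the average of $S$ with weight $e^{-\theta x}dp$. The bounds $e^{-\theta x}\le Ce^{-\theta p}(1+p^{-1/2})$ and $|TS|\le C(1+p+|\ln p|)$, valid at fixed $\theta$ and small $T$, justify taking the limit inside the integrals. The result is
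\begin{equation}
T\Sigma(\theta)\to-\frac{\epsilon}{2}\,\frac{e^{\theta bp_0}-1}{e^{\theta bp_0}-1+b}.
\end{equation}
This decreases from $0$ to $-\epsilon/2$, so $\liminf TA_*\ge\epsilon/2$. For a narrow well there is thus a temperature at which no matrix of our class can remove the anomaly.

Now keep such a well fixed and raise $T$. The inequalities $\mathrm{Var}(r)\ge e^{-\beta\epsilon}(T/p)^2$ and $|\Cov(r,\phi)|\le(\epsilon/2)\sqrt{\mathrm{Var}(r)}$ show that the fluid is normal for $T\ge\epsilon$. The anomalous temperatures form an open set, so at their supremum $T_1$ we have $A=0$ and therefore $\Sigma'>0$. The argument that produced $J$ also gives $\Sigma'>0$ outside $J$, and $J$ can be chosen independent of $T$ near $T_1$. Inside $J$, the inequality $\Sigma'>0$ persists near $T_1$ by continuity. The anomaly is therefore erasable at all anomalous temperatures close enough to $T_1$.

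Finally, we follow the LLPT by adding a van der Waals energy $-\alpha N^2/2$ divided by the volume, as in Ref.~\cite{HS}. This adds $-\alpha\bar\rho^2/2$ to the free energy density. A homogeneous state, labeled by the chemical potential $\mu$ that it would have at $\alpha=0$, keeps its density and entropy and has pressure $\Pi=\bar p-\alpha\bar\rho^2/2$. Theorems 1--3 therefore apply to the homogeneous isotherms, including their metastable parts. Let $\chi=\bar\rho'$, where primes denote $\mu$ derivatives. Since $\Pi'=\bar\rho(1-\alpha\chi)$, each van der Waals loop is an interval $(\mu_1,\mu_2)$ on which $\alpha\chi>1$.

In a Gaussian matrix $\bar p$ obeys the heat equation $\partial\bar p/\partial\sigma^2=\bar p''/2$. At a spinodal $\Pi'=0$ and $\chi=1/\alpha$, so its pressure changes at the rate $1/(2\alpha)-\alpha\bar\rho\chi'/2$. For a loop with nondegenerate ends, $\chi'(\mu_1)>0>\chi'(\mu_2)$, and hence
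\begin{equation}
\frac{d}{d\sigma^2}\big[\Pi(\mu_1)-\Pi(\mu_2)\big]
=\frac{\alpha}{2}\big[(\bar\rho\chi')(\mu_2)-(\bar\rho\chi')(\mu_1)\big]<0 .
\end{equation}
At an ordinary critical point $\chi$ is smooth in $T$, with $\alpha\chi=1$, $\chi'=0$, $\chi''<0$ and $\partial_T\chi<0$. Implicit differentiation then gives
\begin{equation}
\frac{dT_c}{d\sigma^2}=-\frac{\chi''}{2\,\partial_T\chi}<0 .
\end{equation}
Both inequalities hold for each transition separately, and so for the LLPT. Because $\chi\le\rho_{\max}/(\sigma\sqrt{2\pi})$, no loop remains when $\sigma>\alpha\rho_{\max}/\sqrt{2\pi}$. These facts are known for the mean-field Ising model in a Gaussian field \cite{SP}. Here they give the closing of the spinodals and the cooling of the LLCP seen in Ref.~\cite{S12}, for an arbitrary short-range potential.

To summarize, the density anomaly in a log-concave matrix obeys $A_*\le\bar A\le A$. The upper bound holds for all reference systems precisely when the matrix is log-concave. The lower bound holds for every matrix and, under (H), is approached at strong Gaussian disorder. The weakening found in simulations is therefore a general law for Gaussian matrices and for convex repulsive NPs. It does not follow from heterogeneity alone, since other matrices create anomalies and some anomalies cannot be erased.

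Our theorems concern heterogeneity that acts as a temperature-independent potential in geometry (a) or (b). Hard NPs of molecular size may belong to the reference system, but we do not compare two different arrangements of them, and so we do not derive the numerical values of Ref.~\cite{S12}. For confined water, the results suggest a way to test the proposal \cite{S12} that disorder explains the difference between MCM-41 and CMK. If two hosts differ only in their distribution of pore energies, they must have the same $\Sigma(\theta)$, which can in principle be obtained from adsorption isotherms at neighboring temperatures. A difference in $\Sigma$ would show that the hosts also change the local equation of state of water.

\end{document}
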